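\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\vv}{\mathbf v}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Convex bodies with prescribed gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domokos, L\'angi and Szab\'o proved that every Morse-Smale complex on $\mathbb S^2$ belongs to the distance function of a homogeneous convex body, measured from its center of mass. We show that in every dimension $d\ge3$, every gradient flow on $\Sp$ is topologically equivalent to the flow of such a body. The function and the metric defining the flow are arbitrary. Moreover, every smooth compact family of nontrivial gradient flows is realized by a smooth family of bodies, and the Morse-Smale members are realized by generic bodies. The proof steers gradient lines by modifications in thin layers between level sets, and moves the resulting errors towards the degenerate members' critical sets, where they can be corrected without loss of smoothness.
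\end{abstract}

\maketitle

\section{Introduction}

How a homogeneous solid can rest on a horizontal plane is a classical question of mechanics and convex geometry (see the survey \cite{LV}). Let $K\subset\R^d$ be a smooth convex body, and let $r_K:\Sp\to(0,\infty)$ be its radial function with respect to its center of mass. The equilibria of $K$ are the critical points of $r_K$. Their arrangement is described by the flow of $\nabla r_K$, where $\nabla$ always refers to the round metric $g$. (The metric $r_K^2g+dr_K^2$ of $\bd K$ gives the same gradient lines.) A gradient field is \emph{Morse-Smale} if its zeros are hyperbolic and their stable and unstable manifolds are transverse. The body $K$ is \emph{generic} if $\nabla r_K$ is Morse-Smale. Two fields are \emph{topologically equivalent} if a homeomorphism maps the oriented orbits of one onto those of the other.

In the plane, homogeneity restricts the flow: a generic convex disk has at least four equilibria \cite{DPR}. In $\R^3$, V\'arkonyi and Domokos \cite{VD} realized all positive numbers of stable and unstable points. Domokos, L\'angi and Szab\'o \cite{DLS} realized every Morse-Smale complex on $\mathbb S^2$. They conjectured that generic one-parameter families with a codimension one bifurcation can be realized as well. Domokos, Holmes and L\'angi \cite{DHL} proved this for the bifurcations that change the abstract graph of the complex. In higher dimensions, generic bodies with just two equilibria are provided by a function constructed by Wang, Xiong and Yang \cite{WXY}.

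Our aim is to remove the restrictions on the dimension, on the flow and on the number of parameters. Throughout, smooth means $C^\infty$.

\begin{thm}\label{thm:main}
Let $d\ge3$, and let $P$ be a compact smooth manifold, possibly with boundary. For $\lambda\in P$, let $\vv_\lambda$ be the gradient of a nonconstant function $f_\lambda$ on $\Sp$ with respect to a Riemannian metric $g_\lambda$, where $f_\lambda$ and $g_\lambda$ form smooth families. Let $P_0\subseteq P$ be any open set of parameters at which $\vv_\lambda$ is Morse-Smale. Then there is a smooth family of homogeneous convex bodies $K_\lambda\subset\R^d$, with smooth boundaries of positive curvature and arbitrarily $C^\infty$-close to the unit ball, such that
\begin{enumerate}
\item $\nabla r_{K_\lambda}$ is topologically equivalent to $\vv_\lambda$ for every $\lambda\in P$;
\item $\nabla r_{K_\lambda}$ is Morse-Smale for every $\lambda\in P_0$;
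\item on $P\setminus P_0$ the equivalences depend continuously on $\lambda$, and each of them is a diffeomorphism outside the critical set.
\end{enumerate}
\end{thm}

One may take for $P_0$ the set of all Morse-Smale parameters, or take $P_0=\emptyset$ to obtain a continuous family of equivalences. The theorem fails for $d=2$, and it fails if some $f_\lambda$ may be constant (Subsection~\ref{ss:sharp}). For a single flow no hypothesis remains.

\begin{cor}\label{cor}
If $d\ge3$, every smooth gradient field on $\Sp$, with respect to any metric, is topologically equivalent to $\nabla r_K$ for a smooth homogeneous convex body $K\subset\R^d$. If the field is Morse-Smale, then $K$ can be chosen generic, with real analytic boundary.
\end{cor}

The main theorem of \cite{DLS} corresponds to the Morse-Smale case with $d=3$. Its proof is an induction on quadrangulations of $\mathbb S^2$. We use no combinatorial description of the flow, and deal with two separate constraints instead.

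The first is the position of the center of mass. As in \cite{VD}, we work near the ball. As in \cite{Sloan} and \cite{WXY}, we use that this constraint is linear in $r_K^{d+1}$. After a suitable diffeomorphism of the sphere it can be met by reparametrizing the values of the function.

The second is that the metric must be round. We deflect the gradient lines of a function by changing it in thin layers, which approximates any prescribed flow away from the critical set. The mechanism is that Lie brackets of gradient fields generate all vector fields. This fact, and the density of the group generated by gradient flows, were proved by Kazandjian, Mohsen and Pozzoli \cite{KMP}; we give a direct proof of the form that we need. For flows that are not structurally stable an approximation is not enough, and infinitely many corrections are required. Before each of them we slow down the flow near the critical set, so that the corrections converge to a smooth family of functions.

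In Section~\ref{sec:pre} we treat the center of mass and deduce Theorem~\ref{thm:main} from the main lemma, Lemma~\ref{lem:main}. That lemma is proved in Section~\ref{sec:main} by means of Lemmas~\ref{lem:absorb}, \ref{lem:steer} and \ref{lem:brake}. Section~\ref{sec:sum} discusses consequences and limitations.

\section{Preliminaries and the proof of Theorem~\ref{thm:main}}\label{sec:pre}

We identify a family $f_\lambda$ with a function $f$ on $\Sp\times P$. We use the structural stability theorem \cite{Palis}, \cite{PS}.

\begin{lem}[Palis, Smale]\label{lem:PS}
A Morse-Smale vector field on a closed manifold has a $C^1$-neighborhood consisting of Morse-Smale fields topologically equivalent to it.
\end{lem}

For $u\in C(\Sp)$, put $m(u)=\int_{\Sp}u(x)\,x\,dx\in\R^d$, where $dx$ is the uniform probability measure. By integration in polar coordinates, the body with radial function $r$ has its center of mass at the origin if and only if $m(r^{d+1})=0$.

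\begin{defn}
Let $\mu:C(\Sp)\to\R^d$ be a bounded linear map. A continuous family $f$ is \emph{$\mu$-balanced} if for every $\lambda$ there are smooth nondecreasing functions $\beta_0,\dots,\beta_d:\R\to\R$ such that the points $\mu(\beta_k\circ f_\lambda)$ span a simplex with the origin in its interior.
\end{defn}

Finitely many systems $(\beta_k)$ suffice, each serving a compact set of parameters. Hence the property survives uniformly small changes of $f$. For the same reason it passes from $\mu$ to $\mu_n$ for large $n$, if the $\mu_n$ have bounded norms and converge pointwise to $\mu$.

\begin{lem}\label{lem:balance}
For $f$ as in Theorem~\ref{thm:main}, there is a diffeomorphism $\Theta$ of $\Sp$ such that the family $f_\lambda\circ\Theta$ is $m$-balanced.
\end{lem}

\begin{proof}
Since no $f_\lambda$ is constant, there are compact sets $Q_1,\dots,Q_N$ covering $P$, and arcs in $\Sp$, such that $f_\lambda$ has positive derivative along the $i$th arc for all $\lambda\in Q_i$. For $i=1,\dots,N$ in turn, choose a cluster of new points $p_{i,0},\dots,p_{i,d+1}$, in this order, on the $i$th arc. Put
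\[
c_i=\min\{f_\lambda(p_{i,k+1})-f_\lambda(p_{i,k}):\lambda\in Q_i,\ 0\le k\le d\}>0 .
\]
We take the $j$th cluster so small that the oscillation of every $f_\lambda$ on it is less than $c_i/N$ for all $i<j$.

Let $e_0,\dots,e_d$ be the vertices of a regular simplex inscribed in $\Sp$, and let $e_{-1}=e_{d+1}=0$. Give the point $p=p_{i,k}$ the weight $w_p=\varepsilon_i(e_{k-1}-e_k)$, where $\varepsilon_i>0$. The weights in each cluster add up to zero. Set $\mu(u)=\sum_pu(p)w_p$.

Let $\lambda\in Q_i$ and $0\le k\le d$. Between $f_\lambda(p_{i,k})$ and $f_\lambda(p_{i,k+1})$ there is an open interval which misses, for each $j>i$, the interval spanned by the values of $f_\lambda$ on the $j$th cluster. Let $\beta_k$ rise from $0$ to $1$ within it. The later clusters then contribute nothing, and
\[
|\mu(\beta_k\circ f_\lambda)-\varepsilon_ie_k|\le2(d+2)\sum_{j<i}\varepsilon_j .
\]
Thus $f$ is $\mu$-balanced if the ratios $\varepsilon_{i+1}/\varepsilon_i$ are large.

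Multiply all $\varepsilon_i$ by a small common factor, so that the functions
\[
\pi_p(x)=\frac1{N(d+2)}+d\,\langle w_p,x\rangle
\]
are positive. They satisfy $\sum_p\pi_p=1$ and $m(\pi_p)=w_p$. Cut the sphere into small cells. Split each cell into parts whose measures are the integrals of the $\pi_p$ over that cell, and nearly fill each part with finitely many disjoint closed caps. We obtain disjoint finite unions of caps $A_p$, whose total measure is arbitrarily close to $1$, with $\int_{A_p}x\,dx$ arbitrarily close to $w_p$.

Since $d-1\ge2$, diffeomorphisms of $\Sp$ act transitively on tuples of distinct points of any given length. Shrinking the caps and then moving their centers, we find a diffeomorphism that maps every $A_p$ into a prescribed neighborhood of $p$. So there are diffeomorphisms $\Theta_n$ with $m(u\circ\Theta_n)\to\mu(u)$ for every continuous $u$. We take $\Theta=\Theta_n$ with $n$ large.
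\end{proof}

The main lemma replaces the metrics $g_\lambda$ by the round one.

\begin{lem}\label{lem:main}
Under the hypotheses of Theorem~\ref{thm:main}, for every $\varepsilon>0$ there is a smooth family $F$ with $|F-f|<\varepsilon$ such that (1)--(3) hold with $F_\lambda$ in place of $r_{K_\lambda}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pulling back $f_\lambda$ and $g_\lambda$ by $\Theta$, we may assume that $f$ is $m$-balanced. Lemma~\ref{lem:main} then gives an $m$-balanced family $F$ satisfying (1)--(3).

Fix a parameter, and functions $\beta_k$ belonging to it. If $L$ is large, then for all nearby $\lambda$ the point $-m(F_\lambda)/L$ lies in the interior of the simplex spanned by the $m(\beta_k\circ F_\lambda)$. Multiplying its barycentric coordinates by $L$, we get smooth positive functions $c_k(\lambda)$ with
\[
m\Bigl(F_\lambda+\sum_kc_k(\lambda)\,\beta_k\circ F_\lambda\Bigr)=0 .
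\]
A partition of unity on $P$ yields a smooth function $\sigma(\lambda,t)$ with $\partial_t\sigma\ge1$ such that $u_\lambda=\sigma(\lambda,F_\lambda)$ satisfies $m(u_\lambda)=0$ for all $\lambda$. Set
\[
r_\lambda=(1+su_\lambda)^{1/(d+1)} .
\]
As $s\to0^+$, these functions tend to $1$ in $C^\infty$, uniformly in $\lambda$. For small $s>0$ they are therefore the radial functions of convex bodies $K_\lambda$ with boundaries of positive curvature. Since $m(r_\lambda^{d+1})=0$, we have $r_{K_\lambda}=r_\lambda$. Finally, $\nabla r_\lambda$ is a smooth positive multiple of $\nabla F_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The zero field is realized by the ball. Otherwise apply Theorem~\ref{thm:main} with $P$ a point. In the Morse-Smale case take $P_0=P$, approximate the function $u$ above in $C^2$ by a polynomial $u'$, and replace $u$ by $u'(x)-d\langle m(u'),x\rangle$. This keeps $m(u)=0$, and Lemma~\ref{lem:PS} applies.
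\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Put $E=\Sp\times P$ and $P_1=P\setminus P_0$. All gradients and vector fields on $E$ are taken along the \emph{fibers} $\Sp\times\{\lambda\}$. Let $Z$ be the compact set of zeros of $\nabla f$, let $Z_i=Z\cap(\Sp\times P_i)$, and let $U=E\setminus Z$. Neighborhoods of $Z_1$ are open in $E$, and may be empty if $Z_1$ is.

\medskip\noindent\emph{Preparation.}
We first arrange that $\vv=\nabla f$ near $Z_0$ (see \cite{Qin} for related changes of metric). The points of $Z_0$ are nondegenerate, so locally they depend smoothly on $\lambda$. Choose a small smooth function $\rho>0$ on $P_0$, tending to $0$ at $P_1$, such that the caps of radius $\rho(\lambda)$ about the critical points of $f_\lambda$ are disjoint. Let $b:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,1)$.

In round normal coordinates $x$ at such a point, let $A$ be the inverse square root of the matrix of $g_\lambda$ at $x=0$. Let $\Lambda$ be the time-one map of $b(|x|/\rho)(\log A)x$ in the caps, and the identity elsewhere. It is a homeomorphism of $E$ that fixes $Z$ and the fibers over $P_1$, and it is a diffeomorphism off $Z_1$. Pull back $f_\lambda$, $g_\lambda$ and $\vv_\lambda$ by $\Lambda$. This changes $f$ uniformly as little as we wish.

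Now $g_\lambda=g$ at $x=0$, so $\vv-\nabla f=O(|x|^2)$. Adding $b(|x|/\rho')(\nabla f-\vv)$ to $\vv$ changes $\vv_\lambda$ by $O(\rho')$ in $C^1$, locally uniformly on $P_0$. By Lemma~\ref{lem:PS}, for a sufficiently small smooth function $0<\rho'\le\rho$ these fields remain Morse-Smale and keep their topological types.

From now on, $f$ is continuous on $E$ and smooth off $Z_1$. The field $\vv$ is smooth off $Z_1$, equals $\nabla f$ near $Z_0$, and satisfies $\vv f>0$ on $U$. The critical values of $f_\lambda$ have not changed, so by Sard's theorem they form a compact nowhere dense set. On $U$ we write
\[
X=\frac{\vv}{\vv f},\qquad D(G)=\frac{\nabla G}{\langle\nabla G,\nabla f\rangle},\qquad V=D(f),
\]
where $G$ is any function with $\langle\nabla G,\nabla f\rangle>0$ on $U$. A \emph{reparametrization} is a smooth function $\sigma(\lambda,t)$ with $\partial_t\sigma>0$. We suppress its argument $\lambda$, and note that $D(\sigma(G))=D(G)$.

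\medskip\noindent\emph{Fields and conjugacies.}
On $U$ we use charts $(y,t,\lambda)$ with $t=f$ and $y\in\R^{d-2}$. A \emph{level} is a subset of $U$ defined by fixing $t$ and $\lambda$. A function is \emph{admissible} if its $y$-derivatives of all orders $\ge0$ are locally bounded, and are continuous apart from finitely many values of $t$. We disregard the values taken at such exceptional $t$.

Let $\X$ be the set of fields $Y=\partial_t+b\cdot\partial_y$ on $U$, with $b$ admissible, that equal $V$ near $Z_0$. Such a field has a local flow $Y^\tau$, which raises $f$ by $\tau$ and is continuous together with its $y$-derivatives.

For maps, convergence means locally uniform convergence with all $y$-derivatives. We write $Y_n\to Y$ if $Y_n^\tau(x)\to Y^\tau(x)$ in this sense on the domain of the flow of $Y$ in $\R\times U$. It suffices to check this for small $|\tau|$ near each point. The convergence comes from a first countable topology, so diagonal sequences may be used.

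Fields \emph{converge boundedly} if each $y$-derivative of their coefficients is locally uniformly bounded, and converges locally uniformly apart from finitely many values of $t$. By Gronwall's inequality, applied to the flow and its variational equations, bounded convergence implies $Y_n\to Y$.

Let $\G$ be the group of homeomorphisms of $E$ that preserve $f$ and $\lambda$, are the identity outside a compact subset of $U$, restrict to diffeomorphisms of the levels, and have continuous $y$-derivatives of all orders and an admissible $t$-derivative. By the chain rule, $\G$ acts on $\X$, conjugating the flows.

\begin{defn}
A \emph{target} is a field $X'\in\X$ with continuous $(y,t)$-derivatives of all orders, such that $X'=X$ over $P_1$, and $|\nabla f|^2X'_\lambda$ is Morse-Smale and topologically equivalent to $\vv_\lambda$ for $\lambda\in P_0$. (The latter field equals $\nabla f_\lambda$ near the critical points, so it is smooth on the sphere.) A \emph{model} is a field $\varphi_*X'$, given together with $\varphi\in\G$ and a target $X'$.
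\end{defn}

Thus $X$ is a target, and a model with $\varphi=\id$. Closeness of models refers to their maps $\varphi$ and $\varphi^{-1}$. These are to be uniformly close on $E$, and close with any prescribed number of $y$-derivatives on any prescribed compact subset of $U$.

For a neighborhood $\Omega$ of $Z_1$, we write $Y\equiv Y'\pmod\Omega$ if the two fields agree outside a compact subset of $\Omega$. We denote by $Y_\Omega$ the field equal to $V$ in $\Omega$ and to $Y$ elsewhere.

\begin{defn}
Let $\Omega'\subseteq\Omega$ be neighborhoods of $Z_1$. A \emph{brake} in $\Omega$ with \emph{core} $\Omega'$ is a family $G_\delta$, $0\le\delta\le1$, of continuous functions on $E$, smooth off $Z_1$, with the following properties.
\begin{itemize}
\item[(B1)] $G_\delta=f$ outside a fixed compact subset of $\Omega$, and $G_\delta\to G_0$ in $C^\infty$ on compact subsets of $E\setminus Z_1$ as $\delta\to0$.
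\item[(B2)] $G_\delta=\sigma_\delta(f)$ on $\Omega'$. Here $\sigma_\delta$ is a reparametrization for $\delta>0$, $\sigma_\delta\to\sigma_0$ in $C^\infty$, and $\partial_t\sigma_0=0$ near the set $\{(\lambda(x),f(x)):x\in Z_1\}$.
\item[(B3)] For $\delta>0$, we have $\langle\nabla G_\delta,\nabla f\rangle>0$ on $U$, and $G_\delta$ is a reparametrization of $f$ near each point of $Z_0$. The fields $B_\delta=D(G_\delta)-V$ are supported in a fixed compact subset of $U$, and converge boundedly to a field $B_0$ as $\delta\to0$.
\end{itemize}
\end{defn}

Near each point of $Z_1$, the function $G_0$ depends on $\lambda$ only. Hence $G_0$ is smooth on all of $E$. The fields $B_\delta$ vanish in $\Omega'$ and outside $\Omega$.

We need three lemmas. In each of them $\Omega$ is a neighborhood of $Z_1$.

\begin{lem}[Absorbing errors]\label{lem:absorb}
Let $Y$ be a model. Let $Y_n\to Y$ in $\X$, with $Y_n=Y$ outside a fixed compact subset of $U$. Then for large $n$ there are models $Y_n'\equiv Y_n\pmod\Omega$, which become arbitrarily close to the model $Y$ as $n\to\infty$.
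\end{lem}

\begin{lem}[Steering]\label{lem:steer}
Let $Y$ be a model with $Y\equiv Y_\Omega\pmod\Omega$, let $N\subseteq\Omega$ be a neighborhood of $Z_1$, and let $\eta>0$. Then there are a function $f'$, a neighborhood $\Omega'\subseteq N$ of $Z_1$, and a model $Y'$ as close to $Y$ as we wish, such that $f'-f$ is smooth with compact support in $(\Omega\cap U)\setminus\Omega'$, $|f'-f|<\eta$, $\langle\nabla f',\nabla f\rangle>0$ on $U$, and
\[
Y'\equiv Y_\Omega+D(f')-V\pmod{\Omega'} .
\]
\end{lem}

\begin{lem}[Braking]\label{lem:brake}
Let $C$ be compact with $Z_1\subseteq C\subseteq\Omega$. There are an open set $\Omega'$ with $C\subseteq\Omega'\subseteq\Omega$ and a compact set $L\subset U$ with the following property. For every small $\eta>0$ there is a brake in $\Omega$ with core $\Omega'$ such that $|G_\delta-f|\le4\eta$, $|\sigma_\delta(t)-t|\le4\eta$, the field $B_0$ is supported in $L$, and its $y$-derivatives of each order $\ge0$ are $O(\eta)$.
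\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
\emph{One step.} Let $Y$ be a model with $Y\equiv Y_\Omega\pmod\Omega$. We claim that there are a brake in $\Omega$ with core $\Omega'$, a number $c>0$ and a model $Y'$ such that
\begin{gather}
Y'\equiv Y_\Omega+B_0\pmod{\Omega'},\label{eq:step}\\
\sigma_0(\lambda(x),t)=\sigma_0(\lambda(x),f(x))\quad\text{if }x\in\Omega',\ |t-f(x)|\le c .\label{eq:deep}
\end{gather}
Moreover, we can make $\sup_{\delta}\sup_E|G_\delta-f|$ arbitrarily small, $\Omega'$ an arbitrarily small neighborhood of $Z_1$, and $Y'$ arbitrarily close to $Y$.

Indeed, apply Lemma~\ref{lem:brake} to a set $C$ outside which $Y=Y_\Omega$, and call the core $\Omega''$. As $\eta\to0$, we have $Y+B_0\to Y$. For small $\eta$, Lemma~\ref{lem:absorb} gives a model
\[
Y''\equiv Y+B_0\equiv Y_\Omega+B_0\pmod{\Omega''} .
\]
The last field equals $V$ on $\Omega''$. By (B2) and compactness, every small neighborhood $N\subseteq\Omega''$ of $Z_1$ satisfies \eqref{eq:deep} for some $c$. Apply Lemma~\ref{lem:steer} to $Y''$, $\Omega''$ and $N$, and replace $G_\delta$ on $\Omega''$ by $\sigma_\delta(f')$. The result is a brake with core $\Omega'$, and $D(f')-V$ has been added to each $B_\delta$. This proves the claim.

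\emph{The induction.} We construct neighborhoods $E=\Omega_1\supseteq\Omega_2\supseteq\cdots$ of $Z_1$, with $\Omega_{j+1}$ within distance $1/j$ of $Z_1$, brakes $G^j_\delta$ in $\Omega_j$ with cores $\Omega_{j+1}$ satisfying \eqref{eq:deep} with constants $c_j$, and numbers $\delta_j>0$. These data define functions recursively. Put $F[\delta]=G^1_\delta$. Let $F[\delta_1,\dots,\delta_j,\delta]$ be equal to $F[\delta_1,\dots,\delta_j]$ outside $\Omega_{j+1}$, and to
\[
\sigma^1_{\delta_1}\circ\dots\circ\sigma^j_{\delta_j}\bigl(G^{j+1}_\delta\bigr)
\]
in $\Omega_{j+1}$. By (B1) and (B2), the two expressions agree in $\Omega_{j+1}$ outside a compact subset. Hence $F_j=F[\delta_1,\dots,\delta_{j-1},0]$ is smooth on $E$, and $\nabla F_j=0$ near $Z_1$. We also construct models $Y_j$ with
\begin{equation}\label{eq:ind}
Y_j\equiv V+\sum_{i<j}B^i_{\delta_i}+B^j_0\pmod{\Omega_{j+1}} .
\end{equation}

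The claim, applied to $Y=X$ and $\Omega=E$, provides $G^1_\delta$ and $Y_1$ with $|F_1-f|<\varepsilon/2$. Suppose that we have the first $j$ brakes, the numbers $\delta_1,\dots,\delta_{j-1}$, and $Y_j$. The right side of \eqref{eq:ind} equals $V$ on $\Omega_{j+1}$. So the claim applies to $Y_j$ and $\Omega_{j+1}$. It gives a brake $G^{j+1}_\delta$ with $|G^{j+1}_0-f|\le c_j$, and a model $Y'$.

Only now do we choose $\delta_j$. On $\Omega_{j+1}$, by (B2) and \eqref{eq:deep},
\[
\sigma^j_\delta(G^{j+1}_0)\to\sigma^j_0(G^{j+1}_0)=\sigma^j_0(f)=G^j_0\quad\text{in }C^\infty\text{ as }\delta\to0 .
\]
Together with (B1), this shows that $F[\delta_1,\dots,\delta_{j-1},\delta,0]\to F_j$ in $C^\infty(E)$. At the same time, $Y'+B^j_\delta-B^j_0\to Y'$ by (B3). Therefore, for a sufficiently small $\delta_j$,
\begin{equation}\label{eq:cauchy}
\|F_{j+1}-F_j\|_{C^j(E)}<2^{-j-1}\varepsilon ,
\end{equation}
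and Lemma~\ref{lem:absorb} gives a model $Y_{j+1}\equiv Y'+B^j_{\delta_j}-B^j_0\pmod{\Omega_{j+2}}$. By \eqref{eq:step}, this is \eqref{eq:ind} for $j+1$.

Write $Y_j=(\varphi_j)_*X_j$. Each model can be taken as close to its predecessor as we wish. We do this so that $\varphi_j$ and $\varphi_j^{-1}$ converge uniformly on $E$, and with all $y$-derivatives on compact subsets of $U$. Then $\varphi=\lim\varphi_j$ is a homeomorphism of $E$ that fixes $Z$ and restricts to a diffeomorphism of each level.

\emph{The limit.} By \eqref{eq:cauchy}, $F=\lim F_j$ is smooth, $|F-f|<\varepsilon$, and $\nabla F=0$ on $Z_1$. Off $Z_1$ the sequence $F_j$ is locally eventually constant. Thus $F$ is a reparametrization of $f$ near each point of $Z_0$. On $U$ we have $\langle\nabla F,\nabla f\rangle>0$ and $D(F)=V+\sum_iB^i_{\delta_i}$. By \eqref{eq:ind}, $Y_j=D(F)$ outside $\Omega_j$.

Over $P_1$ we have $X_j=X$ for all $j$. Passing to the limit, we see that $\varphi$ conjugates the flow of $X$ to that of $D(F)$ there. Near a point of $U$ where $f=t_0$, we can therefore write
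\[
\varphi(x)=D(F)^{\tau}\bigl(\varphi(X^{-\tau}(x))\bigr),\qquad\tau=f(x)-t_0 .
\]
This shows that $\varphi$ is smooth on each of these fibers outside $Z$, and the same holds for its inverse. We have proved (3), and (1) for $\lambda\in P_1$.

Let $\lambda\in P_0$. For large $j$ its fiber misses $\Omega_j$, so $D(F)=(\varphi_j)_*X_j$ on it. By the argument just given, $\varphi_j$ is a diffeomorphism of this fiber, equal to the identity near the critical points. Hence $\nabla F_\lambda$ is a smooth positive multiple of the image of $|\nabla f|^2X_j$ under a diffeomorphism. Since $X_j$ is a target, (1) and (2) follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorb}}

Pulling everything back by the map of the model, we may assume that $Y$ is itself a target. The set $Z\setminus\Omega$ projects to a compact subset of $P_0$. Let $\zeta:P\to[0,1]$ be smooth, compactly supported in $P_0$, and equal to $1$ near this projection. Choose a compact set $A\subset U$ containing $(\Sp\times\supp(1-\zeta))\setminus\Omega$, such that $Y_n=Y$ outside $A$.

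For large $n$ we shall construct $\varphi_n\in\G$, supported in a fixed compact subset of $U$, such that
\begin{itemize}
\item[(a)] $\varphi_n\to\id$, and on compact subsets of $U\setminus A$ all $(y,t)$-derivatives are continuous for large $n$ and converge uniformly;
\item[(b)] $\varphi_n^*Y_n=Y$ on a fixed neighborhood of $A$.
\end{itemize}
This is a nonlinear analogue of the solvability of $Yu=w$ on compact sets containing no complete orbit \cite[Section 6.4]{DH}.

Choose $h>0$ such that $Y^\tau$ is defined near $A$ for $|\tau|\le2h$. Put $t_k=t_0+kh$ with $t_0<\min f$, and $A_k=A\cap\{f\le t_k\}$. We obtain (a), and (b) with $A_k$ in place of $A$, by induction on $k$. For $k=0$, take $\varphi_n=\id$.

Suppose that $\varphi_n^*Y_n=Y$ on an open set $O\supseteq A_k$. On a fixed small neighborhood of $L=A\cap\{t_k\le f\le t_{k+1}\}$, define
\[
\psi_n(x)=Y_n^{\tau}\bigl(\varphi_n(Y^{-\tau}(x))\bigr),\qquad\tau=f(x)-t_k .
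\]
These maps preserve the levels and tend to the identity. They carry $Y=\partial_t+b\cdot\partial_y$ to $Y_n=\partial_t+b_n\cdot\partial_y$, so their $y$-components satisfy
\[
\partial_t\psi_n=b_n\circ\psi_n-(\partial_y\psi_n)\,b .
\]
In particular, $\partial_t\psi_n$ is admissible. On a compact set disjoint from $A$ we have $b_n\circ\psi_n=b\circ\psi_n$ for large $n$. Differentiating the equation repeatedly, we see that $\psi_n$ satisfies (a) on its domain.

We have $\psi_n=\varphi_n$ on the open set $O'$ of those points whose $Y$-arc to the value $t_k$ lies in $O$. This set contains $A_k\cap L$. Hence there is a smooth function $\kappa:E\to[0,1]$, compactly supported in the domain of $\psi_n$ and equal to $1$ near $L$, with $A_k\cap\supp\kappa\subseteq O'$.

Replace $\varphi_n(x)$ by the point at parameter $\kappa(x)$ on the short geodesic of the level from $\varphi_n(x)$ to $\psi_n(x)$. For large $n$ this point is a smooth function of $\kappa(x)$ and the two endpoints, so (a) persists. On each level the new map is compactly supported and uniformly $C^1$-close to the identity, so it belongs to $\G$. It equals $\varphi_n$ near $A_k$ and $\psi_n$ near $L$. This completes the induction, which ends after finitely many steps.

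By (a) and (b), $\varphi_n^*Y_n\to Y$ uniformly with all $(y,t)$-derivatives, and the differences are supported in a fixed compact subset of $U$. By Lemma~\ref{lem:PS} and the compactness of $\supp\zeta$, the field
\[
X_n=Y+\zeta\,(\varphi_n^*Y_n-Y)
\]
is a target for large $n$. The model $(\varphi_n)_*X_n$ equals $Y_n$ near $A$ and wherever $\zeta=1$. By the choice of $A$, it equals $Y_n$ outside a compact subset of $\Omega$. \qed

\subsection{Proof of Lemma~\ref{lem:steer}}

Equip each level with the metric induced by $|\nabla f|^2g$, and denote the gradient along the levels by $\grad$. Thus $\grad u$ is the component of $\nabla u/|\nabla f|^2$ tangent to the level. The following is a compactly supported version, with parameters, of the result of \cite{KMP}.

\begin{lem}\label{lem:bracket}
A smooth field tangent to the levels, with compact support in an open set $O\subseteq U$, is a finite sum of brackets $[\grad u,\grad u']$ with $u,u'\in C_c^\infty(O)$.
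\end{lem}

\begin{proof}
In this proof, norms and scalar products refer to the metric of the levels. The Leibniz rule gives
\begin{align*}
T(a,b)&:=[\grad a,\grad(ab)]-[\grad(a^2/2),\grad b]\\
&\phantom{:}=|\grad a|^2\grad b+2\langle\grad a,\grad b\rangle\grad a .
\end{align*}
Consequently,
\[
T(a,e^{2a}b)-T(e^a-1,b)=6\,b\,e^{2a}|\grad a|^2\grad a .
\]
So $c\grad a$ has the required form if $a,c\in C_c^\infty(O)$ and $\grad a\ne0$ on $\supp c$. By a partition of unity, the given field is a finite sum of such terms, with each $a$ a cut-off coordinate $y_i$.
\end{proof}

Let $\theta$ be a smooth function on $E$ that vanishes near $Z_1$ and equals $1$ outside a compact set $C\subseteq N$. Put $H=\theta\,(Y-Y_\Omega)$. This field is tangent to the levels. Since $Y=V$ near $Z_0$, its support lies in the interior of a compact set $A\subset\Omega\cap U$. Moreover, $Y-H=Y_\Omega$ outside $C$. Fix $\kappa\in C_c^\infty(\Omega\cap U)$ equal to $1$ near $A$.

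By mollification in charts, $H$ is a bounded limit of smooth fields $\tilde H$ tangent to the levels and supported in $\inter A$. Fix such a field, and use Lemma~\ref{lem:bracket} to write
\[
\tilde H=\sum_{l=1}^{n}[\grad u_l,\grad u_l'],\qquad u_l,u_l'\in C_c^\infty(\inter A) .
\]
We shall produce these brackets by commutators of flows, as is customary in control theory \cite{AS}.

Let $h>0$ be small. We call the sets $\{kh<f<kh+h^2\}$, $k\in\mathbb Z$, \emph{layers}. Divide each interval $(kh,kh+h^2)$ into $4n$ consecutive subintervals. Assign to them, in order, the functions
\[
u_1,\ u_1',\ -u_1,\ -u_1',\ \dots,\ u_n,\ u_n',\ -u_n,\ -u_n' .
\]
Consider one subinterval $J$, with its function $u$. On $f^{-1}(J)$, put $\tilde u(x)=u(V^{kh-f(x)}(x))$ for $x\in A$, and $\tilde u=0$ elsewhere. For small $h$ this function is smooth, vanishes near $\bd A$, and satisfies $\langle\nabla\tilde u,\nabla f\rangle=0$. Choose a smooth $w\ge0$, compactly supported in $\inter J$, with $\int w=\sqrt h$. Let $W(s,t)$ be the flow of $w(t)\partial_t$ at time $s$. Define
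\[
f_h(x)=W(\tilde u(x),f(x))\quad\text{on }f^{-1}(J),
\]
and $f_h=f$ outside the layers. Then $f_h-f$ is smooth, $|f_h-f|\le h^2$, and $\supp(f_h-f)$ is a compact subset of the part of $A$ lying in the layers. Since $\partial_sW=w(t)\,\partial_tW$ and $\partial_tW>0$, the field $\nabla f_h$ is a positive multiple of $\nabla f+w(f)\nabla\tilde u$. Hence $\langle\nabla f_h,\nabla f\rangle>0$ on $U$, and on $U\cap f^{-1}(J)$ we have
\begin{equation}\label{eq:kick}
D(f_h)=V+w(f)\,\frac{\nabla\tilde u}{|\nabla f|^2} .
\end{equation}

Define $Y_h\in\X$ as $\kappa D(f_h)+(1-\kappa)Y$ in the layers, and as $Y-H$ outside them. We show that $Y_h\to Y-H+\tilde H$ as $h\to0$. We work on a compact part of a chart. All error terms below hold with any fixed number of $y$-derivatives, uniformly in $k$ and $\lambda$.

The field $\nabla\tilde u/|\nabla f|^2$ has bounded derivatives, and at $t=kh$ its defining formula gives $\grad u$. So by \eqref{eq:kick}, following $Y_h$ across $J$ moves $y$ by the time-$\sqrt h$ flow of $\grad u(\cdot,kh)$, up to $O(h^2)$. The commutator of the time-$s$ flows of two fields equals the identity, plus $s^2$ times their bracket, plus $O(s^3)$. Write $Y-H=\partial_t+b\cdot\partial_y$. It follows that the transport by $Y_h$ from $t=kh$ to $t=(k+1)h$ is
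\[
y\mapsto y+h\tilde H(y,kh)+\int_{kh}^{(k+1)h}b(y,t)\,dt+O(h^{3/2}) .
\]
The transport by $Y-H+\tilde H$ has the same expansion, and both maps are $\id+O(h)$. By the discrete Gronwall inequality, their compositions over $O(1/h)$ steps differ by $O(\sqrt h)$. Over a part of one step, both transports are $\id+O(\sqrt h)$. This proves the convergence.

Letting $\tilde H\to H$, we obtain a diagonal sequence of fields $Y_h$ tending to $Y$, with $h\to0$. All of them equal $Y$ outside $\supp\kappa$. Apply Lemma~\ref{lem:absorb} with the neighborhood $N\setminus A$. For a sufficiently late member of the sequence we get a model $Y'\equiv Y_h\pmod{N\setminus A}$. Put $f'=f_h$ and $\Omega'=N\setminus\supp(f'-f)$, so that $\Omega'\supseteq N\setminus A$.

By construction, $Y_h=Y_\Omega+D(f')-V$ outside $C$. The same equality holds on the intersection of the layers with $\inter\{\kappa=1\}$, which is an open set containing $\supp(f'-f)$. Thus it holds outside a compact subset of $\Omega'$, and the lemma follows. \qed

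\subsection{Proof of Lemma~\ref{lem:brake}}

We first construct a profile that flattens an interval of values while deflecting the gradient by a bounded amount.

\begin{lem}\label{lem:profile}
For every $\rho>1$ there are smooth functions $R_\delta(s,t)$ on $[0,1]\times\R$, $0\le\delta\le1$, with the following properties.
\begin{itemize}
\item[(a)] $R_\delta(s,t)=t$ if $s=0$ or $|t|\ge\rho$, and $R_0(1,t)=0$ for $|t|\le1$.
\item[(b)] $R_\delta\to R_0$ in $C^\infty$ as $\delta\to0$, and $\partial_tR_\delta>0$ for $\delta>0$.
\item[(c)] For $\delta>0$, put $\nu_\delta=\partial_sR_\delta/\partial_tR_\delta$. For each $k\ge0$, the function $\partial_s^k\nu_\delta$ is bounded independently of $\delta$ and $\rho$, and converges locally uniformly on $\{t\ne0\}$ as $\delta\to0$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\gamma(t)=\int_0^t\exp(-\log^2|z|)\,dz$ is smooth and odd, and all its derivatives vanish at $0$. Let $\theta$ be an even cutoff, nonincreasing in $|t|$, equal to $1$ near $0$ and supported in $(-1,1)$. With the convention $e^{-1/0}=0$, put
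\[
\Psi_\delta(t)=(1-\theta(t))\,t+\tfrac12\theta(t)\bigl(\gamma(t)+e^{-1/\delta}t\bigr) .
\]
The term containing $\theta'$ in $\Psi_\delta'$ is nonnegative, so $\Psi_\delta'\ge\frac12(\gamma'+e^{-1/\delta})$.

Fix $1<\rho'<\rho$ and a smooth $\omega:\R\to[0,1]$, equal to $1$ on $[-\rho',\rho']$ and supported in $(-\rho,\rho)$. For $\delta>0$, let $W_\delta(r,t)$ be the flow of $-\omega(t)\tanh(t/\delta)\,\partial_t$ at time $r\in[0,1]$. We claim that $\Psi_\delta\circ W_\delta$ converges in $C^\infty$ as $\delta\to0$.

On $\{|t|>1\}$ this holds locally, because the trajectory of $t$ stays at distance at least $|t|-1$ from $0$. For $|t|\le\rho'$ we have $W_\delta(r,t)=\delta\,w(r/\delta,t/\delta)$, where $\sinh w(r,t)=e^{-r}\sinh t$. For $r\ge0$ the derivative $q=\partial_tw$ lies in $(0,1]$, and
\[
\partial_rw=-\tanh w,\qquad\partial_rq=-q\sech^2w,\qquad\partial_tq=(1-e^{-2r})\tanh w\,\sech^2w .
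\]
So every derivative of $w$ of order at least $2$ is $\sech^2w$ times a polynomial in $q$, $\tanh w$ and $e^{-2r}$. The derivatives of $W_\delta$ of order $k\ge1$ are therefore bounded by $C_k\max(\delta,|W_\delta|)^{1-k}$. Now $\Psi_0$ vanishes to infinite order at $0$, and $\Psi_\delta-\Psi_0=O(e^{-1/\delta})$ in every $C^k$. By the chain rule, $\Psi_\delta\circ W_\delta$ is bounded in every $C^k$. Also, $W_\delta\to\operatorname{sgn}(t)\max(|t|-r,0)$ pointwise. The claim follows from the Arzel\`a-Ascoli theorem.

Let $a(s)=\exp\bigl(2-(\frac12-s)^{-1}\bigr)$ for $s<\frac12$, and $a(s)=0$ otherwise. Let $r:[0,1]\to[0,1]$ be smooth, with $r=0$ on $[0,\frac12]$ and $r(1)=1$. For $\delta>0$, define
\[
R_\delta(s,t)=a(s)\,t+(1-a(s))\,\Psi_\delta\bigl(W_\delta(r(s),t)\bigr),
\]
and let $R_0$ be the limit. Then (a) and (b) hold.

For $s\ge\frac12$ we have $\nu_\delta=-r'(s)\,\omega(t)\tanh(t/\delta)$, which satisfies (c). For $s<\frac12$,
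\[
\nu_\delta=\frac{a'(s)\,(t-\Psi_\delta(t))}{\Delta},\qquad\Delta=a+(1-a)\Psi_\delta' .
\]
This expression does not depend on $\rho$. It converges with its derivatives where $t\ne0$, and vanishes for $t=0$ and for $|t|\ge1$. For $0<|t|<1$ we have $\max(a,\gamma'/2)\le\Delta\le C$. We also have $|a^{(k)}|\le C_k\,a\,(1+|\log a|)^{2k}$. Using that $z(1+|\log z|)^{2k}$ is bounded for $z=a/\Delta\in(0,1]$, we get
\[
\frac{|a^{(k)}|}{\Delta}\le C_k'(1+|\log\Delta|)^{2k}\le C_k''(1+\log^2|t|)^{2k} .
\]
Finally, $\partial_s^k\nu_\delta$ is a linear combination of terms
\[
(t-\Psi_\delta)(1-\Psi_\delta')^{l-1}\prod_{i=1}^l\frac{a^{(k_i)}}{\Delta},\qquad k_i\ge1,\quad k_1+\dots+k_l=k+1 .
\]
Each of them is $O\bigl(|t|(1+\log^2|t|)^{2k+2}\bigr)$, and so is bounded.
\end{proof}

We turn to Lemma~\ref{lem:brake}. Since the critical values move with $\lambda$, we compose several profiles, on successively finer scales. Embed $P$ in some $\R^q$, and set $\eta_0=\eta$. For $i=0,\dots,q$ we proceed as follows.

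The critical values of each $f_\lambda$ form a compact nowhere dense set. So they are covered by the interiors of finitely many disjoint compact intervals of length at most $\eta_i$. As $Z$ is compact, the same intervals work for nearby parameters, with a positive margin. By compactness of $P$, there are a number $\mu_i>0$ and a grid of small axis-parallel open cubes in $\R^q$ with the following property. For each cube $O$ meeting $P$, one such system of intervals covers the $\mu_i$-neighborhood of the critical values of $f_\lambda$ for all $\lambda\in O\cap P$. We place the grid so that it shares no hyperplane with the earlier grids, and put $\eta_{i+1}=\min(\eta_i/2,\mu_i/8)$.

The cubes of the $q+1$ grids cover $P$. Indeed, an uncovered point would lie on a hyperplane of each grid, and two of these hyperplanes would be parallel, hence equal. Choose smooth functions $\zeta_O:P\to[0,1]$, supported in the respective cubes, such that the interiors of the sets $\{\zeta_O=1\}$ cover $P$.

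For a cube $O$ of the $i$th grid, enlarge its intervals concentrically to disjoint intervals of length at most $2\eta_i$. On the enlargement of $[c-\ell,c+\ell]$, put
\[
R^O_\delta(s,t)=c+\ell R_\delta\bigl(s,(t-c)/\ell\bigr),
\]
where $\rho$ is the ratio of the enlargement. Put $R^O_\delta(s,t)=t$ for all other $t$. Then $|R^O_\delta-t|\le2\eta_i$. By Lemma~\ref{lem:profile}(c), the $s$-derivatives of each order $\ge0$ of $\nu^O_\delta=\partial_sR^O_\delta/\partial_tR^O_\delta$ are $O(\eta)$, uniformly in $O$ and $\delta$.

Next choose, independently of $\eta$, smooth functions $\chi_0,\dots,\chi_q:E\to[0,1]$ supported in $\Omega$, such that $\chi_i=1$ near $\supp\chi_{i+1}$, and $\chi_q=1$ on an open set $\Omega'\supseteq C$. We also require $\nabla\chi_i=0$ near $Z$. Near $Z_1$ this is automatic. At the points of $Z_0$, which are isolated in their fibers and depend smoothly on $\lambda$, it is achieved by building the $\chi_i$ from small bump functions that depend only on $\lambda$ near the critical point. The supports of the $\nabla\chi_i$ are disjoint compact subsets of $U$. Let $L$ be their union.

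For $x\in E$, define a map $R^i_{\delta,x}:\R\to\R$ by
\[
R^i_{\delta,x}(t)=R^O_\delta\bigl(\zeta_O(\lambda(x))\chi_i(x),t\bigr)
\]
if $\lambda(x)$ lies in a cube $O$ of the $i$th grid, and as the identity otherwise. Set
\[
G_\delta(x)=R^0_{\delta,x}\circ R^1_{\delta,x}\circ\dots\circ R^q_{\delta,x}\,(f(x)) .
\]
Let $\sigma_\delta$ be the same composition of maps with every $\chi_i$ replaced by $1$. Then (B1) holds, and $G_\delta=\sigma_\delta(f)$ on $\Omega'$. The bounds $4\eta$ follow from $\sum_i2\eta_i\le4\eta$.

To complete (B2), let $t$ be a critical value of $f_\lambda$. Choose a cube $O$, say of the $i$th grid, with $\zeta_O=1$ near $\lambda$. The maps with indices greater than $i$ move any number by at most $\sum_{l>i}2\eta_l\le\mu_i/2$. For all pairs near $(\lambda,t)$, their output thus lies in a single interval belonging to $O$. On this interval $R^O_0(1,\cdot)$ is constant. Hence $\partial_t\sigma_0=0$ near $(\lambda,t)$.

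It remains to check (B3). Let $\delta>0$. Outside $L$, the function $G_\delta$ is locally a reparametrization of $f$. Near $\supp\nabla\chi_i$, the maps with indices greater than $i$ are the identity, and those with smaller indices are reparametrizations. There $\nabla G_\delta$ is a positive multiple of $\nabla f+\alpha\nabla\chi_i$, where $\alpha=\zeta_O\,\nu^O_\delta(\zeta_O\chi_i,f)$ over a cube $O$ of the $i$th grid, and $\alpha=0$ otherwise.

Since $f$ and $\zeta_O$ are constant on levels, the $y$-derivatives of $\alpha$ involve only $s$-derivatives of $\nu^O_\delta$ and derivatives of the fixed function $\chi_i$. So $\alpha$ and each of its $y$-derivatives are $O(\eta)$. For small $\eta$ we obtain $\langle\nabla G_\delta,\nabla f\rangle>0$ on $U$, and near $\supp\nabla\chi_i$,
\[
B_\delta=\frac{\nabla f+\alpha\nabla\chi_i}{|\nabla f|^2+\alpha\langle\nabla\chi_i,\nabla f\rangle}-V .
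\]
This field is $O(\eta)$ with each $y$-derivative, uniformly in $\delta$. By Lemma~\ref{lem:profile}(c), it converges boundedly as $\delta\to0$, the exceptional values of $t$ being the finitely many midpoints $c$. The limit $B_0$ satisfies the same bounds. \qed

\section{Summary and related issues}\label{sec:sum}

\subsection{Bifurcations}

For $d=3$ and $P$ a compact interval, Theorem~\ref{thm:main} gives Conjectures 1 and 2 of \cite{DLS}, with smooth bodies that are generic except at the bifurcation. This includes the transitions between different embeddings of one abstract graph, which are not covered in \cite{DHL}. The theorem applies equally in every higher dimension, and to bifurcations of any codimension, finite or infinite.

\subsection{The hypotheses}\label{ss:sharp}

By \cite{DPR}, the Morse-Smale flow on the circle with two zeros is not realized by a generic convex disk. So $d\ge3$ is necessary.

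Constant members cannot be allowed either. Let $P=[0,1]$, $P_0=\emptyset$ and $g_\lambda=g$. Fix $p\in\Sp$ and a smooth function $b$ with $b'<0$ on $[0,1)$ and $b=0$ on $[1,\infty)$. Consider the smooth family
\[
f_0=0,\qquad f_\lambda(x)=e^{-1/\lambda}\,b\bigl(|x-p|^2/\lambda\bigr) .
\]
Suppose that (1) and (3) hold. For $\lambda>0$, let $A_\lambda$ be the image of the cap $\{|x-p|^2<\lambda\}$ under the equivalence. The complement of $A_\lambda$ is the closure of a connected open set of critical points, so $r_{K_\lambda}$ equals a constant $c$ on it. The nonstationary orbits emanate from $\bd A_\lambda$, so $r_{K_\lambda}>c$ on $A_\lambda$. By continuity of the equivalences, $A_\lambda$ lies in an open hemisphere for small $\lambda$. Then $m(r_{K_\lambda}^{d+1})=m(r_{K_\lambda}^{d+1}-c^{d+1})\ne0$, a contradiction.

\subsection{Concluding remarks}

For $d\ge3$, convexity and homogeneity place no restriction on the topological type of a gradient flow. Two finer points are not settled here. We do not assert that the equivalences depend continuously on $\lambda$ over $P_0$. Also, for $\lambda\notin P_0$ our construction makes all equilibria degenerate. In particular, we do not know whether, in all dimensions, every gradient flow of a Morse function with nontransverse invariant manifolds can be realized by a body with nondegenerate equilibria.

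\begin{thebibliography}{99}

\bibitem{AS} Agrachev, A.A. and Sachkov, Yu.L., Control Theory from the Geometric Viewpoint, Springer, Berlin, 2004.

\bibitem{DHL} Domokos, G., Holmes, P. and L\'angi, Z., A genealogy of convex solids via local and global bifurcations of gradient vector fields, J. Nonlinear Sci. 26 (2016), 1789--1815.

\bibitem{DLS} Domokos, G., L\'angi, Z. and Szab\'o, T., A topological classification of convex bodies, Geom. Dedicata 182 (2016), 95--116; arXiv:1204.5494.

\bibitem{DPR} Domokos, G., Papadopulos, J. and Ruina, A., Static equilibria of planar, rigid bodies: is there anything new?, J. Elasticity 36 (1994), 59--66.

\bibitem{DH} Duistermaat, J.J. and H\"ormander, L., Fourier integral operators II, Acta Math. 128 (1972), 183--269.

\bibitem{KMP} Kazandjian, B., Mohsen, O. and Pozzoli, E., The Lie algebra generated by gradient vector fields, arXiv:2607.26890.

\bibitem{LV} L\'angi, Z. and V\'arkonyi, P.L., Centroids and equilibrium points of convex bodies, arXiv:2407.19177.

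\bibitem{Palis} Palis, J., On Morse-Smale dynamical systems, Topology 8 (1969), 385--404.

\bibitem{PS} Palis, J. and Smale, S., Structural stability theorems, in: Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 223--231.

\bibitem{Qin} Qin, L., An application of topological equivalence to Morse theory, arXiv:1102.2838.

\bibitem{Sloan} Sloan, M.L., An analytical Gomboc, arXiv preprint, 2023.

\bibitem{VD} V\'arkonyi, P.L. and Domokos, G., Static equilibria of rigid bodies: dice, pebbles and the Poincar\'e-Hopf theorem, J. Nonlinear Sci. 16 (2006), 255--281.

\bibitem{WXY} Wang, S., Xiong, G. and Yang, K., A complete solution to the Gr\"unbaum--Loewner centroid problems, arXiv:2606.19865.

\end{thebibliography}
\end{document}
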